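# A short proof of chi-square and normal inference for the multi-task Lasso

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bellec and Romon showed that the multi-task Lasso, de-biased with a $T\times T$ interaction matrix, yields asymptotically normal and chi-square pivots under Gaussian design when $(sT+s\log(p/s))/n\to0$. This paper derives their main theorem, under the same assumptions, from four short lemmas. The argument is still based on Stein's formula, but it needs no restricted eigenvalue condition, no majorizing measures and no strict KKT conditions. Their chi-square and unknown-covariance theorems follow from the same lemmas. For the ellipsoid normalized by the residual Gram matrix, the shorter proof also gives more: coverage holds without the condition $\min(T^2,\log^8p)/n\to0$, and it is asymptotically exact when $T^3/n^2\to0$.

## 1. Introduction

### 1.1. Model

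The data are a design $X\in\mathbb R^{n\times p}$ and responses on $T$ tasks,
$$Y=XB^*+E\in\mathbb R^{n\times T},$$
where $E$ is noise and the unknown $B^*\in\mathbb R^{p\times T}$ has few nonzero rows. Write $B_j\in\mathbb R^T$ for the $j$-th row of a matrix $B$, and $\|\cdot\|$ for the Euclidean or Frobenius norm. The multi-task Lasso $\hat B$ with tuning parameter $\lambda$ minimizes
$$\Phi(B)=\tfrac12\|Y-XB\|^2+\mu\sum_{j=1}^p\|B_j\|,\qquad \mu=nT\lambda. \tag{1.1}$$

### 1.2. Confidence intervals and ellipsoids

Given $a\in\mathbb R^p$ and $b\in\mathbb R^T$, one wants an interval for $a^\top B^*b$ and an ellipsoid for $B^{*\top}a$. Bellec and Romon [2] construct both by correcting the bias of $\hat B^\top a$. Their main result, [2, Theorem 3.1], is the asymptotic normality of the corrected estimate. Our purpose is to give a short and complete proof of it and of its chi-square counterparts.

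### 1.3. Asymptotics and assumptions

All parameters may depend on $n$, except the positive constants $C_{\min},C_{\max},\eta_1,\eta_2$. The setting is that of [2].

**Assumption 1.1.**

1. The rows of $X$ are i.i.d. $\mathcal N(0,\Sigma)$. The eigenvalues of $\Sigma$ lie in $[C_{\min},C_{\max}]$, and $\max_j\Sigma_{jj}\le1$.
2. $E$ is independent of $X$, with i.i.d. $\mathcal N(0,\sigma^2)$ entries.
3. At most $s$ rows of $B^*$ are nonzero, where $1\le s\le p$.
4. $n\le p$ and $r^2:=s\,(T+\log(p/s))/n\to0$.
5. $\mu=(1+\eta_2)\mu_0$, where
$$\mu_0=\sigma\nu\big(\sqrt T+\sqrt{2\log(p/s)}\big),\qquad \nu=(1+\eta_1)\big(n\max_j\Sigma_{jj}\big)^{1/2}.$$

In particular $sT/n\to0$ and $p/s\to\infty$.

### 1.4. Related literature

De-biasing of the Lasso goes back to [10, 14, 17]. For one task, Bellec and Zhang [4] reach the regime $s\log(p/s)/n\to0$ with a degrees-of-freedom adjustment. In [3, 5] they de-bias estimators by applying a second order Stein formula to one Gaussian direction of the design.

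The paper [2] introduces the interaction matrix and carries this method over to many tasks. We keep several of its ingredients: the Stein strategy, the event that controls the noise, the comparison of two solutions to get a Lipschitz bound, and the extension of the fit by Kirszbraun's theorem followed by a projection. Our reduction from unknown to known $\Sigma$ is a condensed form of the one in [2]. The later work [12] uses the interaction matrix to estimate a noise covariance when $p=O(n)$. We know of no other proof of the theorems of [2].

Risk bounds for (1.1) under restricted eigenvalues are given in [11]. That sparse eigenvalues alone control the size of the selected model is due to [16] for the Lasso and [15] for the group Lasso. We obtain the version needed here by showing that a cap on the number of rows is inactive. Removing an auxiliary constraint in this way is a familiar device, and capped Lasso problems are studied in their own right in [18]. The Jacobian of the group Lasso is computed in [13, 5]. The projection used in Appendix D comes from the classical derivation of Hotelling's distribution [1, Chapter 5].

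### 1.5. Contributions

The proof differs from that of [2] in four places.

1. *Sparse eigenvalues suffice.* One deterministic argument (Lemma B.2) gives uniqueness, sparsity and the risk bound together. This removes the multi-task restricted eigenvalue bound [2, Proposition D.1], whose proof uses Talagrand's majorizing measure theorem. It also covers every $\eta_2>0$, whereas [2, Appendix C] takes $\eta_2\ge2$.
2. *The support need not be locally constant.* The derivative of a Lipschitz map vanishes almost everywhere on its zero set. This replaces the strict KKT conditions of [2, Lemma C.5], whose proof is imported from [4].
3. *Remainders are bounded by their rank.* Two rank counts replace the Kronecker product estimates in [2, Lemmas C.8 and C.9].
4. *One Stein lemma serves twice.* Applied to the design, Lemma B.4 gives the main theorem. Applied to the noise, it handles the residual Gram matrix. This replaces the matrix square root perturbations, the Woodbury identity and the union bound over supports in [2, Lemma F.3]. It also removes the condition $\min(T^2,\log^8p)/n\to0$, which the authors of [2] suspected to be unnecessary.

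No lemma of [2] is assumed. The outside results we use are four general facts, stated at the start of Appendix B.

### 1.6. Organization

Section 2 recalls the interaction matrix. Sections 3 and 4 state the normal and chi-square results. After an informal outline in Appendix A, the main theorem is proved in Appendices B and C. Appendices D and E treat ellipsoids and unknown covariance.

### 1.7. Notation

Let $x_j$ be the $j$-th column of $X$, and put
$$H=\hat B-B^*,\qquad F=XH,\qquad R=Y-X\hat B=E-F,\qquad \hat S=\{j:\hat B_j\ne0\}.$$
For a set $J$, $X_J$ is the submatrix of the columns in $J$ and $a_J$ is the corresponding subvector of $a$. The KKT conditions, which characterize the minimizers of (1.1), are
$$R^\top x_j=\mu\hat B_j/\|\hat B_j\|\quad(j\in\hat S),\qquad \|R^\top x_j\|\le\mu\quad(j\notin\hat S). \tag{1.2}$$

For vectors, $o_P$ and $O_P$ refer to the Euclidean norm. The letter $C$ denotes constants that depend only on $C_{\min},C_{\max},\eta_1,\eta_2$. The operator $\operatorname{vec}$ stacks columns, so $\operatorname{vec}(A_1A_2A_3)=(A_3^\top\otimes A_1)\operatorname{vec}A_2$. We will use
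$$|\operatorname{Tr}A|\le\operatorname{rank}(A)\|A\|_{op},\qquad \|A\|^2\le\operatorname{rank}(A)\|A\|_{op}^2. \tag{1.3}$$
All inverses in the theorems below exist with probability tending to one.

## 2. The interaction matrix $\hat A$

For $j\in\hat S$, let
$$G_j=\frac{\mu}{\|\hat B_j\|}\Big(I_T-\frac{\hat B_j\hat B_j^\top}{\|\hat B_j\|^2}\Big)\succeq0$$
be the Hessian of $\mu\|\cdot\|$ at $\hat B_j$. With $(e_j)_{j\in\hat S}$ the canonical basis of $\mathbb R^{\hat S}$ and $b,v\in\mathbb R^T$, set
$$M=I_T\otimes X_{\hat S}^\top X_{\hat S}+\sum_{j\in\hat S}G_j\otimes e_je_j^\top,\qquad N(b,v)=(b^\top\otimes X_{\hat S})M^\dagger(v\otimes X_{\hat S}^\top).$$

**Definition.** For an orthogonal projection $P$ of $\mathbb R^n$, define $\hat A_P\in\mathbb R^{T\times T}$ by
$$b^\top\hat A_Pv=\operatorname{Tr}[P\,N(b,v)],$$
with $\hat A_P=0$ if $\hat S$ is empty. The *interaction matrix* is $\hat A=\hat A_{I_n}$.

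This is the matrix of [2], where $X_{\hat S}$ and $M$ are padded with zeros. The next statement adapts part of [2, Proposition 2.1].

**Proposition 2.1.** *$\hat A$ is symmetric. If $X_{\hat S}$ is injective, then $\|\hat A_P\|_{op}\le|\hat S|$ for every $P$.*

*Proof.* Symmetry follows from $N(b,v)^\top=N(v,b)$. Put $\tilde X=I_T\otimes X_{\hat S}$. Since $M\succeq\tilde X^\top\tilde X\succ0$, we have $\|\tilde XM^{-1}\tilde X^\top\|_{op}\le1$, and hence $\|N(b,v)\|_{op}\le\|b\|\|v\|$. The rank of $N(b,v)$ is at most $|\hat S|$, so (1.3) applies. ∎

## 3. Asymptotic normality and confidence intervals

### 3.1. Known $\Sigma$

Let $a\in\mathbb R^p$ be deterministic with $\|\Sigma^{-1/2}a\|=1$, and define
$$z_0=X\Sigma^{-1}a,\qquad \xi=R^\top z_0+(nI_T-\hat A)(\hat B-B^*)^\top a.$$
For $b\in\mathbb R^T$, write $\tilde b=(I_T-\hat A/n)^{-1}b$.

**Theorem 3.1** (Theorems 3.1 and 3.2 of [2]). *Under Assumption 1.1, for any deterministic nonzero $b\in\mathbb R^T$,*
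$$\frac{n\,a^\top(\hat B-B^*)b+z_0^\top R\tilde b}{\|R\tilde b\|}\xrightarrow{d}\mathcal N(0,1),\qquad \frac{\|R\tilde b\|}{\sigma\sqrt n\,\|b\|}\xrightarrow{P}1. \tag{3.1}$$

The resulting interval for $a^\top B^*b$ has center $a^\top\hat Bb+z_0^\top R\tilde b/n$ and standard error $\|R\tilde b\|/n$. The proof is in Appendix C.

### 3.2. Unknown $\Sigma$

Fix a covariate $j$. With $e_j$ now in $\mathbb R^p$, let
$$\tau=(\Sigma^{-1})_{jj}^{-1/2},\qquad \gamma=e_j-\tau^2\Sigma^{-1}e_j,\qquad m=\|\Sigma^{-1}e_j\|_0.$$
Let $\hat\gamma$ be an estimate of $\gamma$ computed from $X$, with $\hat\gamma_j=0$, and put $\hat z=x_j-X\hat\gamma$. As in [2], we assume the usual guarantees of the nodewise Lasso,
$$\max_{l\ne j}|x_l^\top\hat z|=O_P\big(\sqrt{n\log p}\big),\qquad \|\hat\gamma-\gamma\|_1=O_P\big(m\sqrt{\log(p)/n}\big). \tag{3.2}$$
We also assume
$$\frac{m\log p}{n}\to0,\qquad \min(s,m)\sqrt{\frac{(T+\log(p/s))\log p}{n}}\to0. \tag{3.3}$$
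Each of the two alternative conditions in [2, Theorem 3.3] implies (3.3).

**Theorem 3.2** (Theorem 3.3 of [2]). *Under Assumption 1.1, (3.2) and (3.3), for any deterministic nonzero $b$,*
$$\frac{n\,e_j^\top(\hat B-B^*)b+n(\hat z^\top x_j)^{-1}\hat z^\top R\tilde b}{\tau^{-1}\|R\tilde b\|}\xrightarrow{d}\mathcal N(0,1). \tag{3.4}$$
*Here $\tau$ may be replaced by $(\hat z^\top x_j/n)^{1/2}$ or by $\|\hat z\|/\sqrt n$.*

The proof is in Appendix E.

## 4. Confidence ellipsoids for rows of $B^*$

### 4.1. Known $\Sigma$

Let $\hat\Gamma=R^\top R$ and $\hat\sigma^2=\|R\|^2/(nT)$.

**Theorem 4.1.** *Under Assumption 1.1 there is a random variable $\chi_T\ge0$, whose square is chi-square with $T$ degrees of freedom, such that*
$$\|\xi\|/(\hat\sigma\sqrt n)=\chi_T+o_P(1) \tag{4.1}$$
*and*
$$-o_P(1)-O_P(T^{3/2}/n)\;\le\;\sqrt{1-T/n}\,\|\hat\Gamma^{-1/2}\xi\|-\chi_T\;\le\;o_P(1). \tag{4.2}$$

The proof is in Appendix D. Statement (4.1) is from [2, Theorem 4.4]. Statement (4.2) implies [2, Theorem 4.1]: the upper bound there carries an additional error term, and the lower bound has error $T/\sqrt n+r^2\sqrt T\ge T^{3/2}/n$.

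Let $q_{T,\alpha}$ be the $(1-\alpha)$-quantile of $\chi_T$. The values of $B^{*\top}a$ for which $\sqrt{1-T/n}\,\|\hat\Gamma^{-1/2}\xi\|\le q_{T,\alpha}$ form an ellipsoid. The density of $\chi_T$ is bounded uniformly in $T$, because its value at the mode $\sqrt{T-1}$ tends to $\pi^{-1/2}$ by Stirling's formula. Hence the coverage of this ellipsoid is at least $1-\alpha-o(1)$ under Assumption 1.1 alone, and it tends to $1-\alpha$ if $T^3/n^2\to0$.

The threshold $n^{2/3}$ cannot be raised. Take $B^*=0$ and $s=1$. With the variables $\zeta_j$ from the proof of Lemma B.1, a union bound gives
$$\mathbb P\big(\max_j\|E^\top x_j\|>\mu\big)\le o(1)+p^{1-(1+\eta_2)^2}\to0,$$
so $\hat B=0$ with probability tending to one. On that event $\|\hat\Gamma^{-1/2}\xi\|$ is the length of the projection of $z_0$ on the column space of $E$. This length has exactly the law of $\chi_T$. Since $q_{T,\alpha}=\sqrt T+O(1)$, the coverage tends to $1$ when $T^3/n^2\to\infty$.

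### 4.2. Unknown $\Sigma$

**Theorem 4.2.** *Under Assumption 1.1, (3.2) and (3.3), the conclusions of Theorem 4.1 hold with $\xi$ replaced by*
$$\hat\xi=\frac{\sqrt n}{\|\hat z\|}\Big[R^\top\hat z+\frac{\hat z^\top x_j}{n}(nI_T-\hat A)(\hat B-B^*)^\top e_j\Big].$$

This contains [2, Theorems 4.3 and 4.5]. The proof is in Appendix E.

# SUPPLEMENT

## Appendix A. Intuition

Put $h=H^\top a$. Since
$$\xi=E^\top z_0-\big[F^\top z_0-(nI_T-\hat A)h\big],$$
the task is to show that the bracket is small. Stein's formula compares $F^\top z_0$ with the divergence of $F$ as a function of $z_0$.

Moving $z_0$ by $\delta$ changes $F=XH$ directly by $\delta h^\top$, which contributes $nh$ to the divergence. The estimator also reacts, but it sees $\delta$ only through $X_{\hat S}^\top\delta$ and $R^\top\delta$. The first of these contributes exactly $-\hat Ah$, and the second contributes $O(\min(s,T))$. The whole reaction has rank $O(s+T)=o(n)$, which makes the error in Stein's formula negligible.

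## Appendix B. Preliminaries

We rely on the following facts.

- **(F1) Gaussian bounds** ([7, Theorem II.13], [6, Theorem 5.6]). For $d\le n$, with probability at least $1-2e^{-t^2/2}$, all singular values of an $n\times d$ standard Gaussian matrix are within $\sqrt d+t$ of $\sqrt n$. If $g\sim\mathcal N(0,I_T)$, then $\mathbb P(\|g\|>\sqrt T+t)\le e^{-t^2/2}$.
- **(F2) Kirszbraun's theorem** ([9, 2.10.43]). A Lipschitz map from a subset of a Euclidean space to a Euclidean space extends to the whole space with the same constant.
- **(F3) Rademacher's theorem** ([8, Section 3.1.2]). A locally Lipschitz map $f$ on an open subset of a Euclidean space is differentiable almost everywhere. Its derivative is zero almost everywhere on $\{f=0\}$.
- **(F4) Second order Stein inequality** ([3, Theorem 2.1]). If $w$ is standard normal in a Euclidean space $V$ and $f:V\to V$ is Lipschitz, then
$$\mathbb E\big(w^\top f(w)-\operatorname{div}f(w)\big)^2\le\mathbb E\|f(w)\|^2+\mathbb E\|\nabla f(w)\|^2.$$

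Dividing $Y,B^*,E,\mu$ by $\sigma$ changes neither $\hat A$ nor the pivots, so from now on $\sigma=1$. Assumption 1.1 is in force and $n$ is large.

Let $c_-=\sqrt{C_{\min}}/2$ and $c_+=2\sqrt{C_{\max}}$. Let $K$ be the least integer larger than $(1+1/\eta_2)^2(1+6c_+/c_-)^2$, and put $k=Ks$. With $\Delta_j=(\|E^\top x_j\|-\mu_0)_+$, let $\Omega$ be the closed set of pairs $(X,E)$ such that
$$c_-\sqrt n\,\|\theta\|\le\|X\theta\|\le c_+\sqrt n\,\|\theta\|\quad\text{whenever }\|\theta\|_0\le2k, \tag{B.1}$$
$$\sum_{j=1}^p\Delta_j^2\le s\mu^2,\qquad \|E\|_{op}\le2\sqrt n. \tag{B.2}$$
Applied column by column, (B.1) extends to matrices with at most $2k$ nonzero rows.

**Lemma B.1.** *$\mathbb P(\Omega)\to1$.*

**Lemma B.2.** *On $\Omega$, the minimizer $\hat B$ is unique, $|\hat S|<k$, $\|H\|\le Cr$ and $\|F\|\le Cr\sqrt n$.*

Since $r\le1$ for large $n$, it follows that on $\Omega$
$$\|X_{\hat S}\|_{op}+\|R\|_{op}\le C\sqrt n,\qquad \|M^{-1}\|_{op}\le C/n,\qquad \|\hat A_P\|_{op}\le k. \tag{B.3}$$

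The last two lemmas concern data that depend on a vector $w\in\mathbb R^n$ through
$$X=X_0+wa^\top,\qquad E=E_0+wv^\top,\qquad\text{where }\|\Sigma^{-1/2}a\|\le1,\ \|v\|\le1. \tag{B.4}$$
We write $h=H^\top a$. The main theorem needs only the case $v=0$, $V=\mathbb R^n$, $P=I_n$.

**Lemma B.3.** *Fix $X_0,E_0,a,v$ and a subspace $V\subset\mathbb R^n$. Let $U=\{w\in V:(X,E)\in\Omega\}$. Then $w\mapsto F$ is $C$-Lipschitz on $U$. For any Lipschitz extension to $V$ and almost every $w\in U$, the derivative $\dot F$ in each direction $\delta\in V$ is given by*
$$\operatorname{vec}\dot F=(h\otimes I_n+L)\delta,\qquad L=(I_T\otimes X_{\hat S})M^{-1}\big[(v-h)\otimes X_{\hat S}^\top+R^\top\otimes a_{\hat S}\big], \tag{B.5}$$
*with $L=0$ if $\hat S$ is empty.*

**Lemma B.4.** *Suppose that the random pair $(X,E)$ has the form (B.4) with $a$ deterministic. Suppose that $X_0,E_0,v$ and an orthogonal projection $P$ are measurable with respect to a $\sigma$-field $\mathcal F$, and that $w\sim\mathcal N(0,P)$ given $\mathcal F$. Then*
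$$F^\top w=(\operatorname{Tr}P)\,h+\hat A_P(v-h)+o_P(\sqrt n).$$

The proofs follow in the same order.

*Proof of Lemma B.1.* Let $\eta=\min(\eta_1,1/2)$. Apply (F1) with $t=\eta\sqrt n/2$ to $X_J\Sigma_{JJ}^{-1/2}$ for each $J$ of size $2k$. Since $k=o(n)$ and $\log\binom p{2k}\le2k\log(ep/s)=o(n)$, with probability tending to one
$$(1-\eta)\|\Sigma^{1/2}\theta\|\le\|X\theta\|/\sqrt n\le(1+\eta)\|\Sigma^{1/2}\theta\|\quad\text{whenever }\|\theta\|_0\le2k.$$
This implies (B.1) and $\max_j\|x_j\|\le\nu$.

Each $\zeta_j=\|E^\top x_j\|/\|x_j\|$ is the norm of a $\mathcal N(0,I_T)$ vector. With $t_0=\sqrt{2\log(p/s)}$, (F1) gives
$$\mathbb E(\zeta_j-\sqrt T-t_0)_+^2\le\int_0^\infty2y\,e^{-(t_0+y)^2/2}\,dy\le2s/p.$$
If $\|x_j\|\le\nu$, then $\Delta_j\le\nu(\zeta_j-\sqrt T-t_0)_+$. By Markov's inequality, the first condition in (B.2) therefore fails with probability at most $o(1)+2\nu^2/\mu^2\le o(1)+1/\log(p/s)\to0$. The second condition follows from (F1) and $T/n\to0$. ∎

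*Proof of Lemma B.2.* Let $B$ minimize $\Phi$ among matrices with at most $k$ nonzero rows. It exists because this set is closed and $\Phi$ is coercive. In this proof, write $H=B-B^*$ and $R=Y-XB$. We will show that $B$ is the unique unconstrained minimizer.

The inequality $\Phi(B)\le\Phi(B^*)$ and $\|E^\top x_j\|\le\Delta_j+\mu$ give
$$\tfrac12\|XH\|^2\le\sum_j\Delta_j\|H_j\|+\mu\sum_j\big(\|H_j\|+\|B^*_j\|-\|B_j\|\big)\le3\mu\sqrt s\,\|H\|.$$
The last step uses (B.2) and Cauchy–Schwarz: a term of the second sum is zero if $B^*_j=0$, and at most $2\|H_j\|$ otherwise. Since $H$ has at most $2k$ nonzero rows, (B.1) yields
$$\|XH\|\le6c_-^{-1}\mu\sqrt{s/n}\le Cr\sqrt n,\qquad \|H\|\le Cr.$$

Let $J=\{j:\|R^\top x_j\|\ge\mu\}$. For $j\in J$ we have $\mu-\mu_0\le\Delta_j+\|(XH)^\top x_j\|$. If $J$ contained $k$ indices, taking the Euclidean norm over them would give
$$\sqrt k\,(\mu-\mu_0)\le\mu\sqrt s+c_+\sqrt n\,\|XH\|\le(1+6c_+/c_-)\,\mu\sqrt s.$$
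This contradicts the choice of $K$, because $\mu/(\mu-\mu_0)=1+1/\eta_2$. Hence $|J|<k$.

A nonzero row of $B$ can be varied without violating the constraint. It therefore satisfies its KKT condition in (1.2), and its index lies in $J$. So $B$ has fewer than $k$ nonzero rows. But then *any* single row can be varied, so all of (1.2) holds and $B$ minimizes $\Phi$ without constraint.

By strict convexity of the loss in $XB$, every minimizer has the same residual $R$. By (1.2) it is supported in $J$, and by (B.1) it equals $B$. ∎

*Proof of Lemma B.3.* Take $w$ and $w'=w+\delta$ in $U$, mark quantities at $w'$ with a prime, and let $D=H'-H$. Then $R'-R=\delta(v-h')^\top-XD$. The matrices $X^\top R$ and $X'^\top R'$ are subgradients of the penalty at $\hat B$ and $\hat B'$. By monotonicity of the subdifferential,
$$0\le\langle X'^\top R'-X^\top R,D\rangle=-\|XD\|^2+\delta^\top XD(v-h')+a^\top DR'^\top\delta.$$
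By Lemma B.2 and (B.3), this gives $\|XD\|^2\le C\|\delta\|(\|XD\|+\sqrt n\|D\|)$. As $D$ has at most $2k$ nonzero rows, (B.1) yields
$$c_-\sqrt n\,\|D\|\le\|XD\|\le C\|\delta\|.$$
Since $F'-F=XD+\delta h'^\top$, both $H$ and $F$ are $C$-Lipschitz on $U$.

Extend $H$ to $V$ by (F2). Outside $U$, define $\hat B=B^*+H$ and $R=E-XH$ from this extension. For each $j$, apply (F3) to two locally Lipschitz maps:

- the map $\hat B_j$ on $V$;
- the map $R^\top x_j-\mu\hat B_j/\|\hat B_j\|$ on the open set $\{\hat B_j\ne0\}$, which vanishes at points of $U$ by (1.2).

At almost every $w\in U$, the derivatives in any direction $\delta$ thus satisfy
$$\dot H_j=0\quad(j\notin\hat S),\qquad \dot R^\top x_j+a_jR^\top\delta=G_j\dot H_j\quad(j\in\hat S),$$
where $\dot R=\delta(v-h)^\top-X\dot H$. Let $\dot H_{\hat S}$ collect the rows of $\dot H$ in $\hat S$. In vectorized form, the equations for $j\in\hat S$ read
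$$M\operatorname{vec}\dot H_{\hat S}=\big[(v-h)\otimes X_{\hat S}^\top+R^\top\otimes a_{\hat S}\big]\delta.$$
The derivative of $XH$ is $\delta h^\top+X_{\hat S}\dot H_{\hat S}$, which is (B.5). Any Lipschitz extension of $F$ agrees with $XH$ on $U$, so by (F3) it has the same derivative almost everywhere on $U$. ∎

*Proof of Lemma B.4.* Condition on $\mathcal F$, and let $V$ be the range of $P$. Extend $F$ from $U$ to $V$ by (F2), then project on the ball of radius $Cr\sqrt n$ given by Lemma B.2. This gives a $C$-Lipschitz extension $\bar F$ with $\|\bar F\|\le Cr\sqrt n$ everywhere. (If $U$ is empty, take $\bar F=0$.) Define $d\in\mathbb R^T$ by $d_t=\operatorname{div}(P\bar Fe_t)$, with the divergence taken in $V$.

*The Jacobian.* By (B.3), $\|L\|_{op}\le C$. The two terms in the bracket in (B.5) have ranks at most $k$ and $T$. By (1.3), almost everywhere on $U$,
$$\|\nabla\bar F\|^2\le2n\|h\|^2+C(k+T)\le Cnr^2.$$
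Outside $U$ we have $\|\nabla\bar F\|^2\le Cn$, since the Jacobian has rank at most $n$. Summing (F4) over the $T$ fields $P\bar Fe_t$ gives
$$\mathbb E\big[\|\bar F^\top w-d\|^2\mid\mathcal F\big]\le Cn\big(r^2+\mathbb P(\Omega^c\mid\mathcal F)\big). \tag{B.6}$$

*The divergence.* By (B.5), almost everywhere on $U$ and for every unit $b\in\mathbb R^T$,
$$b^\top d=(\operatorname{Tr}P)\,b^\top h+b^\top\hat A_P(v-h)+\operatorname{Tr}\big[P(b^\top\otimes X_{\hat S})M^{-1}(R^\top\otimes a_{\hat S})\big].$$
The last matrix has operator norm at most $C$ and rank at most $\min(k,T)\le\sqrt{kT}\le Cr\sqrt n$. By (1.3), its trace is at most $Cr\sqrt n$ in absolute value, uniformly in $b$.

Combining this with (B.6) and taking expectations,
$$\mathbb E\Big[\mathbf 1_\Omega\big\|F^\top w-(\operatorname{Tr}P)h-\hat A_P(v-h)\big\|^2\Big]\le Cn\big(r^2+\mathbb P(\Omega^c)\big).$$
The claim follows from $r\to0$ and Lemma B.1. ∎

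## Appendix C. Proof of Theorem 3.1

The vector $z_0$ is $\mathcal N(0,I_n)$. It is jointly Gaussian and uncorrelated with $X_0=X-z_0a^\top$, hence independent of $(X_0,E)$. Lemma B.4 with $w=z_0$, $v=0$ and $P=I_n$ gives
$$F^\top z_0=(nI_T-\hat A)h+o_P(\sqrt n),\qquad\text{that is,}\qquad \xi=E^\top z_0+o_P(\sqrt n).$$
Put $u=z_0/\|z_0\|$. Since $\|z_0\|=\sqrt n+O_P(1)$ and $T/n\to0$,
$$\xi/\sqrt n=g+o_P(1),\qquad g=E^\top u\sim\mathcal N(0,I_T). \tag{C.1}$$
By (F1) and $\|F\|=o_P(\sqrt n)$, the singular values of $R/\sqrt n$ tend to one uniformly, in probability. Equivalently,
$$\|\hat\Gamma/n-I_T\|_{op}=o_P(1). \tag{C.2}$$

By homogeneity, assume $\|b\|=1$. On $\Omega$, (B.3) gives $\|\tilde b-b\|\le k/(n-k)$. Together with (C.2), this proves $\|R\tilde b\|/\sqrt n\to1$ in probability.

Since $\hat A$ is symmetric, the numerator of the pivot in (3.1) equals $\xi^\top\tilde b$. By (C.1),
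$$\xi^\top\tilde b/\sqrt n=g^\top b+O_P(s\sqrt T/n)+o_P(1)=g^\top b+o_P(1).$$
As $g^\top b\sim\mathcal N(0,1)$, Slutsky's theorem gives (3.1). ∎

## Appendix D. Proof of Theorem 4.1

The only property of $\xi$ used here is that (C.1) holds for some unit vector $u$ that is a function of $X$. Set $\chi_T=\|g\|$, which is $O_P(\sqrt T)$, and $v=g/\|g\|$.

We have $\|R\|=\|E\|+o_P(\sqrt n)=\sqrt{nT}+o_P(\sqrt n)$. Hence $\hat\sigma=1+o_P(T^{-1/2})$, and (4.1) follows from (C.1).

By (C.1) and (C.2),
$$\sqrt{1-T/n}\,\|\hat\Gamma^{-1/2}\xi\|=\chi_T\sqrt{n-T}\,\|\hat\Gamma^{-1/2}v\|+o_P(1).$$
So (4.2) will follow from
$$1-O_P(T/n)-o_P(T^{-1/2})\le\sqrt{n-T}\,\|\hat\Gamma^{-1/2}v\|\le1+o_P(T^{-1/2}). \tag{D.1}$$

*A Gaussian direction in the noise.* Write $E=ug^\top+E_\perp$, so that $g$ is independent of $(X,E_\perp)$. Given $(X,g)$, complete $v$ to an orthonormal basis $v,v_2,\dots,v_T$ of $\mathbb R^T$. The vectors $E_\perp v$ and $Ev_t=E_\perp v_t$, $t\ge2$, are then independent and standard normal in $u^\perp$.

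Let $P$ be the projection on the orthogonal complement of $u,Ev_2,\dots,Ev_T$. Its rank is almost surely $n-T$. Put $w=PEv$ and $E_0=(I_n-P)E$. Then
$$E=E_0+wv^\top,\qquad E^\top w=\|w\|^2v,\qquad \mathbb E\|E_0v\|^2=2T-1.$$
The last equality holds because $E_0v$ is $\|g\|u$ plus a standard normal vector in a $(T-1)$-dimensional subspace of $u^\perp$.

The projection $P$ is measurable with respect to $\mathcal F=\sigma(X,g,E_0)$, and $w\sim\mathcal N(0,P)$ given $\mathcal F$. Lemma B.4 with $a=0$ and (B.3) give $\|F^\top w\|=O_P(s+\sqrt n)$. Also $\|w\|^2=n-T+O_P(\sqrt n)$. As $sT/n\to0$,
$$\|F^\top w\|=o_P(n/\sqrt T),\qquad \|w\|^2=n-T+o_P(n/\sqrt T). \tag{D.2}$$

*Upper bound.* We have $\|w\|^2v=R^\top w+F^\top w$ and $\|\hat\Gamma^{-1/2}R^\top\|_{op}=1$. Therefore
$$\|\hat\Gamma^{-1/2}v\|\le\frac1{\|w\|}+\frac{\|\hat\Gamma^{-1/2}\|_{op}\|F^\top w\|}{\|w\|^2}.$$
By (C.2) and (D.2), this is the upper bound in (D.1).

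*Lower bound.* For fixed $X$, the map $E\mapsto F$ is 1-Lipschitz on all of $\mathbb R^{n\times T}$, because monotonicity of the subdifferential gives $\|F'-F\|^2\le\langle E'-E,F'-F\rangle$. Let $F_\perp$ be its value at $E_\perp$. Then $\|F-F_\perp\|\le\|g\|$, and so $\|F_\perp\|=o_P(\sqrt n)$.

The vector $v$ is uniform on the sphere and independent of $F_\perp$, so $\mathbb E[\|F_\perp v\|^2\mid F_\perp]=\|F_\perp\|^2/T$. Hence $\|Fv\|^2=O_P(T)+o_P(n/T)$. Since $w\perp E_0v$, (D.2) now gives
$$\|Rv\|^2=\|w\|^2-2w^\top Fv+\|E_0v-Fv\|^2=n-T+O_P(T)+o_P(n/\sqrt T).$$
By Cauchy–Schwarz, $1=v^\top v\le\|\hat\Gamma^{-1/2}v\|\,\|Rv\|$. This is the lower bound in (D.1). ∎

## Appendix E. Proofs for unknown covariance

We prove Theorems 3.2 and 4.2 by showing that $\hat\xi$ satisfies (C.1) for some unit vector $u$ that is a function of $X$.

Take $a=\tau e_j$, so that $\|\Sigma^{-1/2}a\|=1$ and $\tau z_0=x_j-X\gamma$. Note that $\tau^2\in[C_{\min},C_{\max}]$, $\gamma_j=0$ and $\|\gamma\|_1\le C\sqrt m$. Put $\varepsilon=\sqrt{m\log(p)/n}$, which tends to zero.

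The vector $z_0$ is independent of $(x_l)_{l\ne j}$, so $\max_{l\ne j}|x_l^\top z_0|=O_P(\sqrt{n\log p})$. By (3.2) and Hölder's inequality,
$$\|\hat z-\tau z_0\|^2=(\gamma-\hat\gamma)^\top X^\top(\hat z-\tau z_0)=O_P(n\varepsilon^2),\qquad \hat z^\top X\gamma=O_P(n\varepsilon).$$
Since $\hat z^\top x_j=\tau\hat z^\top z_0+\hat z^\top X\gamma$, it follows that
$$\|\hat z\|=\tau\sqrt n\,(1+O_P(\varepsilon)),\qquad \hat z^\top x_j=\tau^2n\,(1+O_P(\varepsilon)). \tag{E.1}$$
Define
$$z'=\frac{n\tau\hat z}{\hat z^\top x_j},\qquad \xi'=R^\top z'+(nI_T-\hat A)H^\top a,\qquad \kappa=\frac{\hat z^\top x_j}{\tau\sqrt n\,\|\hat z\|}.$$
Then $\hat\xi=\kappa\xi'$ and $\kappa=1+O_P(\varepsilon)$. We treat separately the values of $n$ with $m\le s$ and those with $m>s$.

*Case $m\le s$.* We have $z'-z_0=X\theta$ with
$$\tau\theta=\frac{n\tau^2}{\hat z^\top x_j}(e_j-\hat\gamma)-(e_j-\gamma).$$
By (3.2) and (E.1), $\|\theta\|_1=O_P(m\sqrt{\log(p)/n})$. By (1.2) and (3.3),
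$$\|\xi'-\xi\|=\|R^\top X\theta\|\le\mu\|\theta\|_1=o_P(\sqrt n).$$
Condition (3.3) also gives $\varepsilon\sqrt T\to0$, so $(\kappa-1)g=o_P(1)$. Thus $\hat\xi$ inherits (C.1) from $\xi$, with $u=z_0/\|z_0\|$.

*Case $m>s$.* Take $u=\hat z/\|\hat z\|$. Expanding $R=E-XH$ gives
$$\|\hat z\|\big(\hat\xi/\sqrt n-E^\top u\big)=-\sum_{l\ne j}(x_l^\top\hat z)H_l-\frac{\hat z^\top x_j}{n}\hat AH_j.$$
On $\Omega$, Lemma B.2 and (B.3) give $\sum_l\|H_l\|\le Cr\sqrt s$ and $\|\hat AH_j\|\le Csr$. By (3.2) and (E.1),
$$\hat\xi/\sqrt n-E^\top u=O_P\big(r\sqrt{s\log p}+sr/\sqrt n\big)=O_P\big(r\sqrt{s\log p}\big),$$
which is $o_P(1)$ by (3.3).

In both cases $\hat\xi$ satisfies (C.1), so Appendix D proves Theorem 4.2. The left side of (3.4) equals $\kappa^{-1}\hat\xi^\top\tilde b/\|R\tilde b\|$, which converges to $\mathcal N(0,1)$ by the last step of Appendix C. Finally, (E.1) justifies both replacements of $\tau$. This proves Theorem 3.2. ∎
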